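\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\fF}{\mathfrak F}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\IE}{{\rm IE}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\cco}{\overline{\rm co}}
\newcommand{\oA}{\boldsymbol A}
\newcommand{\oU}{\boldsymbol U}
\newcommand{\ox}{\boldsymbol x}
\newcommand{\ot}{\boldsymbol t}
\newcommand{\omu}{\boldsymbol\mu}
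\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Induced actions beyond amenability]{Local entropy theory of induced actions beyond amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Liu proved that when an amenable group acts on a compact metrizable space $X$, the IE-tuples of the induced action on the space $\cM(X)$ of probability measures form the closed convex hull of the IE-tuples of $X$. We remove the amenability assumption. We determine the IE-tuples of $\cM(X)$ for every countably infinite group, and its sofic IE-tuples for every sofic approximation. It follows that $\cM(X)$ has positive sofic entropy, or equivalently infinite sofic mean dimension, exactly when $X$ carries an invariant measure which is not disjoint from Bernoulli shifts. We also show that the sofic version of the Glasner--Weiss theorem on zero entropy characterizes amenability. The proofs rest on a counting inequality for shattered sets.
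\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S-intro}

Consider a continuous action of a countably infinite discrete group $\Gamma$ on a compact metrizable space $X$, together with the action it induces on the compact convex set $\cM(X)$ of Borel probability measures on $X$. For amenable $\Gamma$ the entropy of the induced action obeys a dichotomy. If $X$ has zero entropy, then so does $\cM(X)$, by a theorem of Glasner and Weiss \cite{GW}. If $X$ has positive entropy, then $\cM(X)$ has infinite entropy and even infinite mean dimension. The entropy statement goes back to Bauer and Sigmund \cite{BS} for $\Zb$. The mean dimension statement is due to Burguet and Shi \cite{BuS} for $\Zb$, and to Shi and Zhang \cite{SZ} for amenable groups.

Positive entropy is localized by the set $\IE_k(X)\subseteq X^k$ of IE-tuples, which is defined through combinatorial independence \cite{KL07}. View $X$ as the set of Dirac measures in $\cM(X)$, and write $\cco$ for the closed convex hull. The main theorem of Li and Liu \cite[Theorem 1.1]{LL} is the following local form of the Glasner--Weiss theorem: if $\Gamma$ is amenable, then
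\begin{equation}\label{E-LL}
\IE_k(\cM(X))=\cco(\IE_k(X))\quad\text{for all }k\in\Nb.
\end{equation}
Later work on the entropy of induced actions, such as \cite{HW,XCZ}, treats other invariants and also stays within the amenable setting.

Kerr and Li \cite{KL13} extended IE-tuples beyond amenable groups in two ways. For an arbitrary group one asks for independence sets of a fixed proportion inside every finite subset of $\Gamma$. This gives the \emph{orbit IE-tuples}, still denoted by $\IE_k(X)$. For a sofic group with a sofic approximation sequence $\Sigma$, one asks for independence among the finite models of the action. This gives the set $\IE^\Sigma_k(X)$ of \emph{$\Sigma$-IE-tuples}, which localizes the sofic entropy $h_\Sigma(X)$. For amenable groups both notions are the usual one. We determine both sets for $\cM(X)$. In each case \eqref{E-LL} is false as it stands, and a different statement takes its place.

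We begin with arbitrary groups. A \emph{test sequence} is a sequence $\fF=\{F_n\}$ of nonempty finite subsets of $\Gamma$ with $|F_n|\to\infty$. Measuring independence density along $\fF$ gives a closed set $\IE_k^\fF(X)\subseteq X^k$ (see Section~\ref{SS-IE}), and $\IE_k(X)$ is the intersection of these sets.

\begin{theorem}\label{T-orbit}
Let $\Gamma$ be any countably infinite group, and let $k\in\Nb$.
\begin{enumerate}
\item $\IE_k(\cM(X))=\bigcap_\fF\cco(\IE_k^\fF(X))$, where $\fF$ runs over all test sequences.
\item $\IE_k(\cM(X))\cap X^k=\IE_k(X)$.
\item A tuple $(\mu_1,\dots,\mu_k)$ lies in $\IE_k(\cM(X))$ if and only if, for every test sequence $\fF$, some probability measure on $\IE_k^\fF(X)$ has marginals $\mu_1,\dots,\mu_k$.
\end{enumerate}
\end{theorem}

When $\Gamma$ is amenable, a F{\o}lner sequence $\fF$ gives $\IE_k^\fF(X)=\IE_k(X)$, and this is the smallest set in the family. Thus Theorem~\ref{T-orbit} contains \eqref{E-LL}. In Theorem~\ref{T-hull} we prove part (1) for all affine actions on compact convex metrizable sets.

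In the sofic case the role of the IE-tuples of $X$ is taken over by joinings with Bernoulli shifts. Let $Y=\{0,1\}^\Gamma$, and let $\beta_k$ be the uniform Bernoulli measure on $[k]^\Gamma$, where $[k]=\{1,\dots,k\}$. Denote by $\cL(\Sigma)$ the set of invariant measures on $Y$ which arise as local limits of subsets of the finite sets in $\Sigma$ (see Section~\ref{SS-limit}). It depends on $\Sigma$ alone. Suppose that $\Gamma$ acts affinely on a compact convex metrizable set $K$. For $\nu\in\cL(\Sigma)$ and a Borel map $\Phi:Y\times[k]^\Gamma\to K$ which is equivariant $\nu\times\beta_k$-almost everywhere, define $T_\Phi=(T_1,\dots,T_k):Y\to K^k$ by
\begin{equation}\label{E-T}
T_j(y)=k\int_{\{\omega:\ \omega(e_\Gamma)=j\}}\Phi(y,\omega)\,d\beta_k(\omega).
\end{equation}

\begin{theorem}\label{T-sofic}
Let $\Gamma$ be sofic, let $\Sigma$ be any sofic approximation sequence for $\Gamma$, and let $\Gamma$ act affinely on a compact convex metrizable set $K$. For every $k\in\Nb$,
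\[
\IE_k^\Sigma(K)=\overline{\bigcup_{\nu,\Phi}\supp\big((T_\Phi)_*\nu\big)},
\]
where $\nu$ and $\Phi$ range over all pairs as above.
\end{theorem}

For $K=\cM(X)$, the maps $\Phi$ are the disintegrations of the invariant measures on $X\times Y\times[k]^\Gamma$ lying over $\nu\times\beta_k$. The measure $T_j(y)$ is then the conditional distribution of the $X$-coordinate given $y$ and given $\omega(e_\Gamma)=j$. No finite models of $X$ or of $\cM(X)$ appear in this description.

The set $\IE_k^\Sigma(\cM(X))$ does depend on $\Sigma$ (Remark~\ref{R-depends}). In general so do the sofic entropy \cite{ABL} and the sofic mean dimension $\mdim_\Sigma$ \cite{XL}. Nevertheless, for affine actions their positivity is independent of $\Sigma$, and the dichotomy above has an exact sofic counterpart.

\begin{theorem}\label{T-dichotomy}
For $\Gamma$, $\Sigma$ and $K$ as in Theorem~\ref{T-sofic}, these conditions are equivalent:
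\begin{enumerate}
\item $h_\Sigma(K)>0$;
\item $\mdim_\Sigma(K)>0$;
\item some Bernoulli shift over $\Gamma$ has an equivariant Borel map to $K$ which is not almost everywhere constant.
\end{enumerate}
When $K=\cM(X)$, they are also equivalent to each of the following:
\begin{enumerate}
\item[(4)] $\mdim_\Sigma(\cM(X))=+\infty$;
\item[(5)] $X$ carries an invariant probability measure which is not disjoint from some Bernoulli shift.
\end{enumerate}
\end{theorem}

The next result shows that neither Theorem~\ref{T-orbit} nor Theorem~\ref{T-sofic} can be reduced to \eqref{E-LL}.

\begin{theorem}\label{T-example}
\leavevmode
\begin{enumerate}
\item If $\Gamma$ contains a nonabelian free group, then there is a subshift of finite type $X$ such that $\IE_2(X)$ is contained in the diagonal, while $\IE_2(\cM(X))$ is not.
\item If $\Gamma$ is sofic and nonamenable, then there is an action $\Gamma\curvearrowright X$ such that $h_\Sigma(X)=0$ and $\mdim_\Sigma(\cM(X))=+\infty$ for every $\Sigma$.
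\end{enumerate}
\end{theorem}

\begin{corollary}\label{C-amenable}
For a sofic group $\Gamma$ and any $\Sigma$, these conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ is amenable;
\item $\IE_k^\Sigma(\cM(X))=\cco(\IE_k^\Sigma(X))$ for all $X$ and $k$;
\item $h_\Sigma(\cM(X))=0$ whenever $h_\Sigma(X)=0$.
\end{enumerate}
\end{corollary}

The action in Theorem~\ref{T-example}.(1) is a finite-alphabet version of an example of Li and Rong \cite[Section 5]{LR}; we only add an observation about its space of measures. Part (2) uses Bowen's theorem that Bernoulli shifts over a nonamenable group factor onto each other \cite{Bowen19}. We do not know whether part (1) holds for all nonamenable groups.

One combinatorial inequality underlies Theorems~\ref{T-orbit}, \ref{T-sofic} and \ref{T-dichotomy}.

\begin{lemma}\label{L-count}
Let $(p_1,\dots,p_k)$ be a probability vector, let $M\ge1$, and let $L_1,\dots,L_k$ be nonempty finite subsets of $(0,M]$. Put
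\[
R=\Big\{\ot\in L_1\times\dots\times L_k:\ \sum_{j\in[k]}p_jt_j>1\Big\}.
\]
Let $Z$ be a finite set, $E$ a nonempty set, and $g_{z,j}:E\to L_j$ a function for each $z\in Z$ and $j\in[k]$. Given $J\subseteq Z$ and $\tau:J\to R$, call $(J,\tau)$ \emph{shattered} if for every $\zeta:J\to[k]$ there is an $x\in E$ with $g_{z,\zeta(z)}(x)\ge\tau(z)_{\zeta(z)}$ for all $z\in J$. If $\omega:Z\to[k]$ has independent coordinates with distribution $(p_1,\dots,p_k)$, then
\[
\Eb\max_{x\in E}\prod_{z\in Z}g_{z,\omega(z)}(x)\ \le\sum_{(J,\tau)\ {\rm shattered}}(M-1)^{|J|}.
\]
\end{lemma}

The method of counting shattered sets by induction is Pajor's \cite{Pajor}. Shattered sets equipped with levels were counted by Alon, Ben-David, Cesa-Bianchi and Haussler \cite{ABCH} and by Mendelson and Vershynin \cite{MV}, in order to bound packing numbers. With uniform weights, Lemma~\ref{L-count} gives a short substitute for the case $p=\infty$ of the key lemma of Li and Liu \cite[Lemma 1.8]{LL}, with an explicit constant (Lemma~\ref{L-additive}). Unequal weights are needed for the infinite mean dimension in Theorem~\ref{T-dichotomy}.

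Section~\ref{S-prelim} collects definitions and the known results that we use. Lemma~\ref{L-count} is proved in Section~\ref{S-comb}, Theorem~\ref{T-orbit} in Section~\ref{S-orbit}, Theorem~\ref{T-sofic} in Section~\ref{S-sofic}, and Theorem~\ref{T-dichotomy} in Section~\ref{S-mdim}. The examples and Corollary~\ref{C-amenable} occupy Section~\ref{S-example}.

\section{Preliminaries}\label{S-prelim}

The group $\Gamma$ is always countably infinite, with identity $e_\Gamma$, and $\cF(\Gamma)$ is its family of nonempty finite subsets. The spaces on which $\Gamma$ acts are nonempty. On $A^\Gamma$ we use the shift $(sy)(t)=y(ts)$. A \emph{Bernoulli shift} is this action equipped with a product measure $\kappa^\Gamma$, where $(A,\kappa)$ is a standard probability space. Two measure-preserving actions are \emph{disjoint} if the product measure is their only joining. For measurable maps, equivariance is meant almost everywhere.

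\subsection{Affine actions}

Let $K$ be a compact convex metrizable subset of a Hausdorff locally convex space, on which $\Gamma$ acts by affine homeomorphisms. Choose continuous affine functions $a_n:K\to[0,1]$ which separate points. The map $x\mapsto(2^{-n}a_n(x))_{n\in\Nb}$ identifies $K$ with a compact convex subset of $\ell_2$ of diameter at most $1$, and we always use the resulting metric. Integrals and conditional expectations of $K$-valued random variables take values in $K$. They commute with continuous affine maps on $K$, and in particular with the action.

\subsection{IE-tuples}\label{SS-IE}

Let $\oA=(A_1,\dots,A_k)$ be a tuple of subsets of $X$. A finite set $J\subseteq\Gamma$ is an \emph{independence set} for $\oA$ when $\bigcap_{s\in J}s^{-1}A_{\zeta(s)}\ne\emptyset$ for all $\zeta:J\to[k]$. Let $\varphi_{\oA}(F)$ be the largest size of an independence set inside $F$. For a test sequence $\fF=\{F_n\}$, put
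\[
I(\oA)=\inf_{F\in\cF(\Gamma)}\frac{\varphi_{\oA}(F)}{|F|},\qquad
I_\fF(\oA)=\limsup_{n\to\infty}\frac{\varphi_{\oA}(F_n)}{|F_n|}.
\]
A tuple $\ox\in X^k$ belongs to $\IE_k(X)$, respectively $\IE_k^\fF(X)$, if $I(\oU)>0$, respectively $I_\fF(\oU)>0$, whenever $\oU=(U_1,\dots,U_k)$ and $U_j$ is a neighborhood of $x_j$. Both sets are closed.

Clearly $I\le I_\fF$. For a tuple $\oU$ of nonempty sets we have $\varphi_{\oU}\ge1$. So if $I(\oU)=0$, then any sequence along which the infimum is approached is a test sequence. Therefore
\begin{equation}\label{E-intersection}
\IE_k(X)=\bigcap_\fF\IE_k^\fF(X).
\end{equation}
If $\Gamma$ is amenable and $\fF$ is a left F{\o}lner sequence, then $I_\fF=I$ \cite[page 287]{KL16}.

\subsection{Sofic entropy and sofic mean dimension}\label{SS-sofic}

A \emph{sofic approximation sequence} is a sequence $\Sigma=\{\sigma_i:\Gamma\to{\rm Sym}(d_i)\}$ with $d_i\to\infty$ such that, for all $s,t\in\Gamma$ and all but $o(d_i)$ points $v\in[d_i]$, one has $\sigma_{i,s}\sigma_{i,t}v=\sigma_{i,st}v$, and also $\sigma_{i,s}v\ne\sigma_{i,t}v$ if $s\ne t$. We make the harmless assumption $\sigma_{i,e_\Gamma}={\rm id}$, and often drop the index $i$.

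Fix a compatible metric $\rho$ on $X$. For $F\in\cF(\Gamma)$ and $\delta>0$, let $\Map(F,\delta,\sigma)$ be the set of $\phi:[d]\to X$ satisfying
\[
\frac1d\sum_{v\in[d]}\rho\big(\phi(\sigma_sv),s\phi(v)\big)^2\le\delta^2\quad\text{for all }s\in F.
\]
For an affine action on $K\subseteq\ell_2$, this is a compact \emph{convex} subset of $K^d$.

A set $J\subseteq[d]$ is an \emph{$(F,\delta,\sigma)$-independence set} for $\oA$ if for every $\zeta:J\to[k]$ some $\phi\in\Map(F,\delta,\sigma)$ has $\phi(v)\in A_{\zeta(v)}$ for all $v\in J$. A tuple $\ox$ belongs to $\IE_k^\Sigma(X)$ if every tuple $\oU$ of neighborhoods admits a $q>0$ with this property: for all $F$ and $\delta$, there are infinitely many $i$ for which $\oU$ has an $(F,\delta,\sigma_i)$-independence set of size at least $qd_i$ \cite[Section 4]{KL13}. The set $\IE_k^\Sigma(X)$ is closed.

The sofic entropy is
\[
h_\Sigma(X)=\sup_{\eps>0}\inf_{F,\delta}\limsup_{i\to\infty}\frac1{d_i}\log N_\eps(\Map(F,\delta,\sigma_i)),
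\]
where $N_\eps$ is the largest size of an $\eps$-separated subset for the supremum metric. It is nonnegative if $X$ has a fixed point. The order of a cover is its maximal multiplicity minus one, and $\cD$ denotes the least order of a finite open refinement. The sofic mean dimension \cite{Li13} is
\[
\mdim_\Sigma(X)=\sup_\cU\inf_{F,\delta}\limsup_{i\to\infty}\frac1{d_i}\cD\big(\cU^{d_i}|_{\Map(F,\delta,\sigma_i)}\big),
\]
where $\cU$ runs over the finite open covers of $X$ and $\cU^d$ is the product cover of $X^d$. In both formulas an empty model space contributes $-\infty$.

We use the following known results.

\begin{theorem}\label{T-known}
Let $\Sigma$ be a sofic approximation sequence for $\Gamma$.
\begin{enumerate}
\item $h_\Sigma(X)>0$ if and only if $\IE_2^\Sigma(X)$ contains a nondiagonal pair \cite[Proposition 4.16]{KL13}.
\item If $\Gamma$ is amenable, then $\IE_k^\Sigma(X)=\IE_k(X)$ \cite[Theorem 4.8]{KL13}.
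\item If $\mdim_\Sigma(X)>0$, then $h_\Sigma(X)=+\infty$ \cite[Sections 4 and 6]{Li13}.
\item If some Bernoulli shift has an equivariant Borel map to $X$ which is not almost everywhere constant, then $h_\Sigma(X)>0$.
\end{enumerate}
\end{theorem}

Part (4) combines Kerr's theorem that nontrivial factors of Bernoulli shifts have positive sofic entropy \cite{Kerr} with the variational principle \cite[Theorem 6.1]{KL11}.

\subsection{Local limits}\label{SS-limit}

For a finite set $A$, a word $w\in A^{d}$ and $v\in[d]$, define $w^v\in A^\Gamma$ by $w^v(t)=w(\sigma_tv)$. Given $s\in\Gamma$ and $W\in\cF(\Gamma)$, all but $o(d_i)$ points $v\in[d_i]$ satisfy:
\begin{equation}\label{E-good}
\begin{gathered}
\text{the points $\sigma_tv$, $t\in W$, are distinct, and}\\
\text{$w^{\sigma_sv}$ agrees with $sw^v$ on $W$ for every $w$.}
\end{gathered}
\end{equation}
The \emph{empirical measure} of $y\in\{0,1\}^d$ is the measure $\frac1d\sum_v\delta_{y^v}$ on $Y=\{0,1\}^\Gamma$. We let $\cL(\Sigma)$ be the set of all weak$^*$ limits, along subsequences of $\Sigma$, of empirical measures of words $y_i\in\{0,1\}^{d_i}$. These limits are invariant by \eqref{E-good}. The point mass at $0$ always belongs to $\cL(\Sigma)$.

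Suppose that the empirical measures of $y_i$ converge to $\nu$. Let $v\in[d_i]$ be uniform and let $w\in A^{d_i}$ have law $\kappa^{d_i}$, independently of $v$. Then \eqref{E-good} shows that the law of $(y_i^v,w^v)$ converges to $\nu\times\kappa^\Gamma$.

\section{Counting shattered sets}\label{S-comb}

\begin{proof}[Proof of Lemma~\ref{L-count}]
We use induction on $|Z|$. It is convenient to allow $E=\emptyset$, in which case no pair is shattered and both sides are taken to be $0$. If $E\neq\emptyset$ and $Z=\emptyset$, then both sides equal $1$.

Let $E\ne\emptyset$ and $z_0\in Z$. Put $Z'=Z\setminus\{z_0\}$ and $G(x)=\prod_{z\in Z'}g_{z,\omega(z)}(x)$. For $E'\subseteq E$, let $\cS(E')$ be the set of pairs $(J,\tau)$ with $J\subseteq Z'$ which are shattered using points of $E'$ only.

Fix $j\in[k]$. List $L_j$ as $l_1<\dots<l_m$, put $l_0=0$, and set $E_i=\{x\in E:g_{z_0,j}(x)\ge l_i\}$. Then $E=E_1\supseteq\dots\supseteq E_m$ and $g_{z_0,j}=\sum_i(l_i-l_{i-1}){\bf 1}_{E_i}$. For $(J,\tau)\in\cS(E)$, let $t_j(J,\tau)$ be the largest $l_i$ such that $(J,\tau)\in\cS(E_i)$. The inductive hypothesis gives
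\begin{align*}
\Eb\max_{x\in E}g_{z_0,j}(x)G(x)
&\le\sum_i(l_i-l_{i-1})\,\Eb\max_{x\in E_i}G(x)\\
&\le\sum_i(l_i-l_{i-1})\sum_{(J,\tau)\in\cS(E_i)}(M-1)^{|J|}\\
&=\sum_{(J,\tau)\in\cS(E)}(M-1)^{|J|}\,t_j(J,\tau).
\end{align*}
Multiply by $p_j$ and sum over $j$. The left side becomes the expectation in the lemma.

On the right, consider $\ot=(t_j(J,\tau))_{j\in[k]}$. If $\ot\notin R$, then $\sum_jp_jt_j\le1$, so the term of $(J,\tau)$ is at most $(M-1)^{|J|}$. If $\ot\in R$, the term is at most $(M-1)^{|J|}+(M-1)^{|J|+1}$. In that case the definition of the $t_j$ shows that extending $\tau$ by $\tau(z_0)=\ot$ gives a shattered pair on $J\cup\{z_0\}$. These extended pairs are distinct from each other and from the elements of $\cS(E)$, so the inequality follows.
\end{proof}

We shall combine the lemma with the standard estimate
\begin{equation}\label{E-binomial}
\sum_{i\le\delta n}\binom ni a^i\le(ea/\delta)^{\delta n}\qquad(0<\delta\le1\le a).
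\end{equation}
It holds because $(\delta/a)^{\delta n}$ times the left side is at most $(1+\delta)^n$. For $0<\eps\le1$, put
\[
c(k,\eps)=\frac1k\Big(\frac\eps5\Big)^{k+3},\qquad
Q_\eps=\Big\{0,\frac1m,\dots,1\Big\},\quad\text{where }m=\lceil3/\eps\rceil.
\]

\begin{lemma}\label{L-additive}
Let $r\ge0$ and $0<\eps\le1$. Let $Z$ be a nonempty finite set, $E$ a nonempty set, and $u_{z,j}:E\to[0,1]$ for $z\in Z$ and $j\in[k]$. Suppose that, for uniformly distributed $\omega\in[k]^Z$,
\[
\Eb\sup_{x\in E}\sum_{z\in Z}u_{z,\omega(z)}(x)\ge(r+\eps)|Z|.
\]
Then there are $J\subseteq Z$ with $|J|\ge c(k,\eps)|Z|$ and $\ot\in Q_\eps^k$ with $\frac1k\sum_jt_j>r$, such that for each $\zeta:J\to[k]$ some $x\in E$ has $u_{z,\zeta(z)}(x)\ge t_{\zeta(z)}$ for all $z\in J$.
\end{lemma}

\begin{proof}
Write $n=|Z|$. Round $u_{z,j}$ down to a function $u'_{z,j}$ with values in $Q_\eps$; this loses at most $\eps/3$. Put $h(t)=\exp(\eps(t-r-\eps/3))$. We apply Lemma~\ref{L-count} with $p_j=1/k$, $L_j=h(Q_\eps)$, $g_{z,j}=h\circ u'_{z,j}$ and $M=e^\eps\le3$.

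If $\ot\in Q_\eps^k$ has mean at most $r$, then Hoeffding's lemma gives
\[
\frac1k\sum_jh(t_j)\le\exp(-\eps^2/3+\eps^2/8)<1.
\]
So every element of $R$ comes from a tuple in $Q_\eps^k$ of mean greater than $r$. Also $|R|\le(5/\eps)^k$.

By Jensen's inequality, the left side in Lemma~\ref{L-count} is at least $\exp(\eps^2n/3)$. Put $\delta=(\eps/5)^3/k$ and $a=2(5/\eps)^k$. Then
\[
\delta\log(ea/\delta)=\delta\big(\log(2ek)+(k+3)\log(5/\eps)\big)\le10k\delta/\eps<\eps^2/3.
\]
By \eqref{E-binomial}, the pairs with $|J|\le\delta n$ contribute less than $\exp(\eps^2n/3)$ to the right side. Hence some shattered pair $(J,\tau)$ has $|J|>\delta n$. Restrict it to a largest subset of $J$ on which $\tau$ is constant.
\end{proof}

\begin{lemma}\label{L-indicator}
Let $Z,E,\omega,\eps$ be as in Lemma~\ref{L-additive}, and let $A_{z,j}\subseteq E$. If
\[
\Eb\max_{x\in E}|\{z\in Z:x\in A_{z,\omega(z)}\}|\ge(1-1/k+\eps)|Z|,
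\]
then some $J\subseteq Z$ with $|J|\ge c(k,\eps)|Z|$ satisfies $\bigcap_{z\in J}A_{z,\zeta(z)}\ne\emptyset$ for every $\zeta:J\to[k]$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{L-additive} with $u_{z,j}={\bf 1}_{A_{z,j}}$ and $r=1-1/k$. A tuple in $[0,1]^k$ whose mean exceeds $1-1/k$ has all of its entries positive.
\end{proof}

\section{IE-tuples of $\cM(X)$ for arbitrary groups}\label{S-orbit}

No assumption on $\Gamma$ is made in this section. Positivity of $I$ cannot in general be localized to a tuple of points \cite[Section 5]{LR}. Along a fixed test sequence, however, the splitting argument of \cite{KL07} still works.

\begin{lemma}\label{L-localize}
If $\oA$ is a tuple of closed subsets of $X$ with $I_\fF(\oA)>0$, then $A_1\times\dots\times A_k$ meets $\IE_k^\fF(X)$.
\end{lemma}

\begin{proof}
Suppose that $A_i=B\cup C$, and let $\oA_B$ and $\oA_C$ be obtained from $\oA$ by replacing $A_i$ with $B$ and $C$ respectively. Let $H$ be a nonempty independence set for $\oA$. For each $\omega\in[k]^H$ choose $x_\omega\in\bigcap_{s\in H}s^{-1}A_{\omega(s)}$. For one of the two sets, say $B$, the expected number of $s\in H$ with $\omega(s)=i$ and $sx_\omega\in B$ is at least $|H|/(2k)$. Lemma~\ref{L-indicator} then gives an independence set for $\oA_B$ inside $H$ of size at least $c(k,1/(2k))|H|$.

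It follows that $I_\fF(\oA_B)>0$ or $I_\fF(\oA_C)>0$. Splitting repeatedly, we get a decreasing sequence of tuples of closed sets, each with positive $I_\fF$, whose diameters tend to $0$. They shrink to a point of $\IE_k^\fF(X)$.
\end{proof}

\begin{theorem}\label{T-hull}
Let $\Gamma$ act affinely on a compact convex metrizable set $K$, and let $X\subseteq K$ be closed and invariant with $\cco(X)=K$. Then for every $k\in\Nb$,
\[
\IE_k(K)=\bigcap_\fF\cco(\IE_k^\fF(X)).
\]
\end{theorem}

\begin{proof}
For the inclusion $\subseteq$ we use the separation argument of \cite[Section 3]{LL}. Suppose that $\omu=(\mu_1,\dots,\mu_k)\in\IE_k(K)$ lies outside $\cco(\IE_k^\fF(X))$ for some $\fF$. By the Hahn--Banach theorem and a rescaling, there are continuous affine functions $f_j:K\to[0,1]$ and numbers $r\ge0$, $0<\eps\le1$ such that
\[
\frac1k\sum_jf_j(\mu_j)\ge r+2\eps,\qquad
\frac1k\sum_jf_j(x_j)\le r\quad\text{for all }\ox\in\IE_k^\fF(X).
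\]
(If $\IE_k^\fF(X)$ is empty, take $f_j=1$, $r=0$ and $\eps=1/2$.) Put $U_j=\{\mu\in K:f_j(\mu)>f_j(\mu_j)-\eps\}$.

Let $H$ be a nonempty independence set for $\oU$, and let $\omega\in[k]^H$. The continuous affine function $\mu\mapsto\sum_{s\in H}f_{\omega(s)}(s\mu)$ exceeds $\sum_{s\in H}(f_{\omega(s)}(\mu_{\omega(s)})-\eps)$ at some point of $K$. Since $K=\cco(X)$, it does so at some point of $X$. Averaging over $\omega$, we see that Lemma~\ref{L-additive} applies with $Z=H$, $E=X$ and $u_{s,j}(x)=f_j(sx)$.

For $\ot\in Q_\eps^k$, let $\oA_{\ot}$ be the tuple of closed sets $\{x\in X:f_j(x)\ge t_j\}$, $j\in[k]$. As $Q_\eps^k$ is finite, some $\ot$ of mean greater than $r$ satisfies
\[
I_\fF(\oA_{\ot})\ge c(k,\eps)\,I_\fF(\oU)>0.
\]
Lemma~\ref{L-localize} now gives $\ox\in\IE_k^\fF(X)$ with $\frac1k\sum_jf_j(x_j)>r$, a contradiction.

For the inclusion $\supseteq$, let $\omu$ lie in the intersection. We combine the greedy approximation of Jones \cite{Jones} with a successive choice of subsets, as in the product formula \cite[Theorem 3.3]{KL13}. Fix a test sequence $\fF^{(0)}$ and $\eta>0$. Let $U_j$ be the open $2\eta$-ball about $\mu_j$ in $K$, and take an integer $N>k/\eta^2$.

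For $l=1,\dots,N$ we choose $\ox^{(l)}\in X^k$ and a test sequence $\fF^{(l)}$ as follows. The set $\IE_k^{\fF^{(l-1)}}(X)$ is compact and its closed convex hull contains $\omu$. So it has an element $\ox^{(l)}$ with
\begin{equation}\label{E-greedy}
\Big\langle\ox^{(l)}-\omu,\ \sum_{i<l}(\ox^{(i)}-\omu)\Big\rangle\le0
\end{equation}
in $\ell_2^{\oplus k}$. Let $V_j^{(l)}$ be the open $\eta$-ball about $x_j^{(l)}$ in $X$. After passing to a subsequence of the indices $n$, we can find $q_l>0$ and independence sets $F_n^{(l)}\subseteq F_n^{(l-1)}$ for $(V_1^{(l)},\dots,V_k^{(l)})$ with $|F_n^{(l)}|\ge q_l|F_n^{(l-1)}|$. These form the test sequence $\fF^{(l)}$.

Each $\|\ox^{(l)}-\omu\|^2$ is at most $k$. Thus \eqref{E-greedy} yields $\|\sum_l(\ox^{(l)}-\omu)\|^2\le Nk$, and so
\[
\Big\|\frac1N\sum_lx_j^{(l)}-\mu_j\Big\|<\eta\quad\text{for all }j\in[k].
\]
Given $\zeta:F_n^{(N)}\to[k]$, choose for each $l$ a point $z_l\in X$ with $sz_l\in V^{(l)}_{\zeta(s)}$ for all $s\in F_n^{(N)}$. The point $\mu=\frac1N\sum_lz_l$ of $K$ then satisfies $s\mu\in U_{\zeta(s)}$ for all such $s$. Hence $F_n^{(N)}$ is an independence set for $\oU$, and $I_{\fF^{(0)}}(\oU)\ge q_1\cdots q_N>0$. Since $\eta$ and $\fF^{(0)}$ were arbitrary, \eqref{E-intersection} shows that $\omu\in\IE_k(K)$.
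\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-orbit}]
Part (1) is Theorem~\ref{T-hull} for $K=\cM(X)$. Taking marginals is a continuous affine map $\cM(X^k)\to\cM(X)^k$ which restricts to the identity on $X^k$. It therefore maps $\cM(C)$ onto $\cco(C)$ for every closed $C\subseteq X^k$, and (3) follows. The only measure with marginals $\delta_{x_1},\dots,\delta_{x_k}$ is $\delta_{\ox}$. So (2) follows from (3) and \eqref{E-intersection}.
\end{proof}

\section{$\Sigma$-IE-tuples of affine actions}\label{S-sofic}

In this section and the next, $\Gamma$ is sofic, $\Sigma$ is fixed, and $\Gamma$ acts affinely on $K\subseteq\ell_2$. We first turn an equivariant map into a family of finite models. The construction is the usual one for factors of Bernoulli shifts (compare \cite{Bowen10,Kerr}).

\begin{lemma}\label{L-models}
Suppose that the empirical measures of $y_i\in\{0,1\}^{d_i}$ converge to $\nu$. Let $\kappa$ be a probability measure on a finite set $A$, and let $\Phi:Y\times A^\Gamma\to K$ be equivariant for $\nu\times\kappa^\Gamma$. There are maps $\phi_{i,w}:[d_i]\to K$, for $w\in A^{d_i}$, with these properties:
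\begin{enumerate}
\item given $F$ and $\delta$, for all large $i$ one has $\phi_{i,w}\in\Map(F,\delta,\sigma_i)$ for every $w$;
\item if $v$ is uniform and $w$ is independent of $v$ with law $\kappa^{d_i}$, then the law of $(y_i^v,w^v,\phi_{i,w}(v))$ converges to the law of $(y,w,\Phi(y,w))$ under $\nu\times\kappa^\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on finitely many coordinates gives locally constant maps $\Phi_n:Y\times A^\Gamma\to K$ which converge to $\Phi$ in $L^2$. Put $\phi^n_{i,w}(v)=\Phi_n(y_i^v,w^v)$. For fixed $n$, Section~\ref{SS-limit} shows that (2) holds for these maps with $\Phi_n$ in place of $\Phi$. It also shows that for each $s\in\Gamma$,
\[
\lim_{i\to\infty}\Eb\big\|\phi^n_{i,w}(\sigma_sv)-s\phi^n_{i,w}(v)\big\|^2=\int\|\Phi_n\circ s-s\circ\Phi_n\|^2\,d(\nu\times\kappa^\Gamma).
\]
The right side tends to $0$ as $n\to\infty$, because $\Phi$ is equivariant and $s$ is uniformly continuous on $K$.

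Let $\phi_{i,w}=\phi_{i,w}^{n(i)}$, where $n(i)\to\infty$ slowly enough. Then (2) holds, and the expectation above tends to $0$ for every $s$. By Markov's inequality there are $F_i\nearrow\Gamma$ and $\delta_i\to0$ such that $\phi_{i,w}\in\Map(F_i,\delta_i,\sigma_i)$ with probability tending to $1$. For large $i$, replace each exceptional $\phi_{i,w}$ by a nonexceptional one. This gives (1) and does not affect (2).
\end{proof}

The tuple $T_\Phi(y)$ consists of averages of $\Phi$, which may be far from the values of $\Phi$. The next lemma corrects this by keeping the labels only on a sparse random set.

Let $\nu$ and $\Phi$ be as in Theorem~\ref{T-sofic}, and let $0<p<1$. Let $S\subseteq\Gamma$ contain each element independently with probability $p$, independently of $(y,\omega)$. We identify $S$ with its indicator function. Put
\[
\Phi_p(y,S,\omega)=\int\Phi(y,\omega\oplus_S\omega')\,d\beta_k(\omega'),
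\]
where $\omega\oplus_S\omega'$ equals $\omega$ on $S$ and $\omega'$ off $S$. For every fixed $S$, the pair $(y,\omega\oplus_S\omega')$ has law $\nu\times\beta_k$. Thus $\Phi_p$ is a well-defined equivariant map into $K$.

\begin{lemma}\label{L-thin}
As $p\to0$,
\[
\Eb\Big[\big\|\Phi_p(y,S,\omega)-T_{\omega(e_\Gamma)}(y)\big\|\ \Big|\ e_\Gamma\in S\Big]\longrightarrow0.
\]
\end{lemma}

\begin{proof}
Given $\eta>0$, choose a finite set $W\ni e_\Gamma$ such that $\Phi'=\Eb[\Phi\mid y,\omega|_W]$ satisfies $\Eb\|\Phi-\Phi'\|<\eta$. Define $\Phi'_p$ from $\Phi'$ by the same formula. For each fixed $S$, the expectation of $\|\Phi_p-\Phi'_p\|$ is less than $\eta$, by Jensen's inequality. If $S\cap W=\{e_\Gamma\}$, then $\Phi'_p(y,S,\omega)=T_{\omega(e_\Gamma)}(y)$. Given $e_\Gamma\in S$, this event has probability at least $1-p|W|$. The expectation in the lemma is therefore at most $\eta+p|W|$.
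\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-sofic}]
We first prove the inclusion $\subseteq$. Let $\ox\in\IE_k^\Sigma(K)$, and let $U_j$ be a closed ball of positive radius about $x_j$ in $K$. Along a subsequence of $\Sigma$ there are $q>0$, $F_i\nearrow\Gamma$, $\delta_i\to0$ and $(F_i,\delta_i,\sigma_i)$-independence sets $J_i$ for $\oU$ with $|J_i|\ge qd_i$. Put $y_i={\bf 1}_{J_i}$. For each $\omega\in[k]^{d_i}$ choose $\phi_{i,\omega}\in\Map(F_i,\delta_i,\sigma_i)$ with $\phi_{i,\omega}(v)\in U_{\omega(v)}$ for all $v\in J_i$.

Take $v$ and $\omega$ independent and uniform. Passing to a further subsequence, we may assume that the law of $(\phi_{i,\omega}(v),y_i^v,\omega^v)$ converges to a measure $\lambda$ on $K\times Y\times[k]^\Gamma$, whose points we write as $(z,y,\omega)$. For $s\in\Gamma$, the image of this triple under $s$ is close in probability to the triple at $\sigma_sv$, by \eqref{E-good} and the choice of $\phi_{i,\omega}$. As $\sigma_sv$ is also uniform, $\lambda$ is invariant.

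The marginal of $\lambda$ on $Y\times[k]^\Gamma$ is $\nu\times\beta_k$, where $\nu\in\cL(\Sigma)$ and $\nu(\{y:y(e_\Gamma)=1\})\ge q$. The set where $y(e_\Gamma)=0$ or $z\in U_{\omega(e_\Gamma)}$ is closed, so it has full $\lambda$-measure.

Define $\Phi(y,\omega)=\Eb_\lambda[z\mid y,\omega]$. This map is equivariant, because $\lambda$ is invariant and the action is affine. Since the $U_j$ are closed and convex, $\Phi(y,\omega)\in U_{\omega(e_\Gamma)}$ almost everywhere on $\{y(e_\Gamma)=1\}$. For the same reason $T_\Phi(y)\in U_1\times\dots\times U_k$ for almost every $y$ with $y(e_\Gamma)=1$. Hence the support of $(T_\Phi)_*\nu$ meets $U_1\times\dots\times U_k$. The radii were arbitrary, so $\ox$ lies in the closure of the union.

For the inclusion $\supseteq$, it is enough to consider $\ox\in\supp((T_\Phi)_*\nu)$, as $\IE_k^\Sigma(K)$ is closed. Pass to a subsequence of $\Sigma$ along which $\nu$ is the limit of the empirical measures of words $y_i$. Let $\eta>0$, and let $U_j$ be the open $2\eta$-ball about $x_j$. The set
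\[
D=\{y\in Y:\|T_j(y)-x_j\|<\eta\text{ for all }j\in[k]\}
\]
has positive measure, so there is a clopen set $C\subseteq Y$ with $\nu(C\setminus D)<\nu(C)/(4k)$. By Lemma~\ref{L-thin} we can fix $p$ such that
\[
\Pb\big(\|\Phi_p-T_{\omega(e_\Gamma)}(y)\|\ge\eta\ \big|\ e_\Gamma\in S\big)<\nu(C)/(4k).
\]
With $b=p\,\nu(C)>0$, we obtain
\begin{gather*}
\Pb(y\in C,\ e_\Gamma\in S)=b,\\
\Pb\big(y\in C,\ e_\Gamma\in S,\ \Phi_p\in U_{\omega(e_\Gamma)}\big)>\Big(1-\frac1{2k}\Big)b.
\end{gather*}

Apply Lemma~\ref{L-models} to $\Phi_p$ with $A=\{0,1\}\times[k]$. This gives maps $\phi_{i,S,\omega}$ indexed by $S\subseteq[d_i]$ and $\omega\in[k]^{d_i}$. Put $Z_S=\{v\in S:y_i^v\in C\}$. The first event above corresponds to a clopen subset of $Y\times A^\Gamma\times K$, and the second to an open subset. So for all large $i$,
\begin{equation}\label{E-excess}
\Eb\Big[\big|\{v\in Z_S:\phi_{i,S,\omega}(v)\in U_{\omega(v)}\}\big|-\Big(1-\frac1k\Big)|Z_S|\Big]\ge\frac{b\,d_i}{2k}.
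\end{equation}
Fix an $S$ for which \eqref{E-excess} holds with the expectation taken over $\omega$ alone. The quantity in brackets is at most $|Z_S|/k$, so $|Z_S|\ge bd_i/2$.

Now let $F$ and $\delta$ be given. For large $i$, every $\phi_{i,S,\omega}$ lies in $\Map(F,\delta,\sigma_i)$. Since $|Z_S|\le d_i$, the inequality \eqref{E-excess} is enough to apply Lemma~\ref{L-indicator} with
\[
Z=Z_S,\quad E=\Map(F,\delta,\sigma_i),\quad A_{v,j}=\{\phi\in E:\phi(v)\in U_j\},\quad\eps=\frac b{2k}.
\]
We get an $(F,\delta,\sigma_i)$-independence set for $\oU$ of size at least $c(k,\eps)\,bd_i/2$. The constant does not depend on $F$ or $\delta$, and therefore $\ox\in\IE_k^\Sigma(K)$.
\end{proof}

\begin{remark}\label{R-depends}
Some dependence on $\Sigma$ is unavoidable in Theorem~\ref{T-sofic}. Let both generators of the free group of rank two exchange the points of a two-point space $X$. Then $\cM(X)$ is the interval $[-1,1]$, on which both generators act by $-1$. If the Schreier graphs of $\Sigma$ are bipartite, then $\IE_1^\Sigma(\cM(X))=[-1,1]$. If their normalized spectra stay away from $-1$, then every good enough model is close to $0$ in mean square, and $\IE_1^\Sigma(\cM(X))=\{0\}$.
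\end{remark}

\section{Sofic entropy and mean dimension of $\cM(X)$}\label{S-mdim}

\subsection{Positivity}

We first eliminate the space $Y$, and with it the dependence on $\Sigma$.

\begin{lemma}\label{L-correlation}
If $h_\Sigma(K)>0$, then there is an equivariant map $\Psi:([2]^\Gamma,\beta_2)\to K$ with
\[
\Eb[\Psi\mid\omega(e_\Gamma)=1]\ne\Eb[\Psi\mid\omega(e_\Gamma)=2].
\]
\end{lemma}

\begin{proof}
Theorems~\ref{T-known}.(1) and \ref{T-sofic} give $\nu$ and $\Phi$, with $k=2$, such that $T_1\ne T_2$ on a set of positive measure. Choose a coordinate functional $a$ on $\ell_2$ for which $a(T_1-T_2)$ is not almost everywhere zero, and put $D=\{y:a(T_1(y)-T_2(y))\ge0\}$.

For $y\in Y$, let $R_y\omega$ be obtained from $\omega$ by exchanging the labels $1$ and $2$ at every $s$ with $sy\notin D$. The map $R_y$ preserves $\beta_2$, and $R_{ty}(t\omega)=tR_y\omega$ for all $t\in\Gamma$. As $\nu$ is invariant, the map
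\[
\Psi(\omega)=\int\Phi(y,R_y\omega)\,d\nu(y)
\]
is equivariant. The value of $a$ on the difference of its two conditional expectations is $\int|a(T_1-T_2)|\,d\nu>0$.
\end{proof}

The next lemma converts independence into dimension. Interpolation followed by Lebesgue's covering theorem is also the mechanism in \cite{BuS,SZ}.

\begin{lemma}\label{L-cube}
Let $\{a_\theta\}_{\theta\in\Theta}$ be a finite family of continuous affine functions on $K$, and let $l<l'$. There is a finite open cover $\cU$ of $K$ with the following property. Let $Q\subseteq K^d$ be compact and convex, and let $J\subseteq[d]\times\Theta$. Suppose that for each $\zeta:J\to[2]$ there is a $\phi_\zeta\in Q$ such that, for all $(v,\theta)\in J$,
\[
a_\theta(\phi_\zeta(v))\ge l'\ \text{ if }\zeta(v,\theta)=1,\qquad
a_\theta(\phi_\zeta(v))\le l\ \text{ if }\zeta(v,\theta)=2.
\]
Then $\cD(\cU^d|_Q)\ge|J|$.
\end{lemma}

\begin{proof}
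Choose $\cU$ so that every $a_\theta$ varies by less than $l'-l$ on each of its members. Map $[0,1]^J$ continuously into $Q$ by
\[
t\longmapsto\sum_\zeta\Big(\prod_{\zeta(z)=1}t_z\prod_{\zeta(z)=2}(1-t_z)\Big)\phi_\zeta.
\]
For $z=(v,\theta)\in J$, the function $\phi\mapsto a_\theta(\phi(v))$ is at least $l'$ on the image of the face $t_z=1$, and at most $l$ on the image of the face $t_z=0$. So any finite open refinement of $\cU^d|_Q$ pulls back to an open cover of the cube in which no member meets two opposite faces. Such a cover has order at least $|J|$, by Lebesgue's covering theorem \cite[Lemma 3.2]{LW}.
\end{proof}

\subsection{Infinite mean dimension}

The proofs in \cite{BuS,SZ} start from an IE-pair of $X$. Here $X$ need not have a nondiagonal one, so we work with the correlation supplied by Lemma~\ref{L-correlation}.

\begin{proposition}\label{P-infinite}
If $h_\Sigma(\cM(X))>0$, then $\mdim_\Sigma(\cM(X))=+\infty$.
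\end{proposition}

\begin{proof}
Rename the two labels as $\pm1$. Lemma~\ref{L-correlation} gives an equivariant map $\Psi:\{\pm1\}^\Gamma\to\cM(X)$ and an $f\in C(X)$ with $\|f\|\le1$ such that
\[
\gamma:=\Eb\big[\omega(e_\Gamma)\,\Psi(\omega)(f)\big]\in(0,1].
\]
For $n\in\Nb$, put
\[
\Lambda=e^{\gamma^2n/16},\qquad m=2^{-15}\gamma^2\Lambda,\qquad\alpha=2^{-n}m,\qquad l=512/\gamma.
\]
Note that $\alpha\le1/4$. Since $m$ grows exponentially with $n$, all large $n$ satisfy
\begin{equation}\label{E-large}
n^3\le2^n,\qquad\frac4m\le\frac\gamma{24},\qquad\frac{\gamma m}{128}>n^3(n+1).
\end{equation}
We show that $\mdim_\Sigma(\cM(X))\ge\gamma n/7$ for each such $n$.

\emph{Step 1: test functions.} Fix $W\subseteq\Gamma$ with $|W|=n$, and let $\Theta=\{\pm1\}^W$. For $\theta\in\Theta$ and $\mu\in\cM(X)$, put
\[
a_\theta(\mu)=\int_X\prod_{s\in W}\Big(1+\frac\gamma4\theta(s)f(sx)\Big)\,d\mu(x).
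\]
These are nonnegative continuous affine functions whose sum is $2^n$. Hence
\begin{equation}\label{E-few}
|\{\theta\in\Theta:a_\theta(\mu)>l\}|\le2^n/l\quad\text{for every }\mu.
\end{equation}
Jensen's inequality and the bound $\log(1+u)\ge u-u^2$ for $|u|\le1/4$ give
\[
a_\theta(\mu)\ge\exp\Big(\frac\gamma4\sum_{s\in W}\theta(s)(s\mu)(f)-\frac{\gamma^2n}{16}\Big).
\]
By equivariance, the random variable $\frac1n\sum_{s\in W}\omega(s)(s\Psi(\omega))(f)$ has mean $\gamma$. It is at most $1$, so it exceeds $\gamma/2$ with probability at least $\gamma/2$. Consequently
\[
\Pb\big(a_{\omega|_W}(\Psi(\omega))>\Lambda\big)\ge\gamma/2.
\]

\emph{Step 2: disjoint blocks.} Fix $F$ and $\delta$, let $i$ be large, and write $d=d_i$ and $E=\Map(F,\delta,\sigma_i)$. Apply Lemma~\ref{L-models} to $\Psi$, with $\nu$ the point mass at $0$. This gives $\phi_\omega\in E$ for $\omega\in\{\pm1\}^d$. For uniform $\omega$, let $B_v$ be the event
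\[
a_{\omega^v|_W}(\phi_\omega(v))>\Lambda.
\]
The inequality is an open condition, so for large $i$ the average of $\Pb(B_v)$ over $v$ is at least $\gamma/3$. Thus at least $\gamma d/6$ points $v$ have $\Pb(B_v)\ge\gamma/6$. At least $\gamma d/7$ of them also have a block $\{\sigma_sv:s\in W\}$ of size $n$. Each block meets the blocks of at most $n^2$ points. A greedy choice therefore gives a set $V$ of such points with pairwise disjoint blocks and
\[
|V|\ge\frac{\gamma d}{7n^2}.
\]

\emph{Step 3: mixing over a random set of patterns.} Let $\xi$ be a random subset of $Z=V\times\Theta$ which contains each element independently with probability $\alpha$. Put $\xi_v=\{\theta:(v,\theta)\in\xi\}$. Given $\xi$, choose $\omega\in\{\pm1\}^d$ as follows, with all choices independent. For $v\in V$, the pattern $\omega^v|_W$ is uniform in $\xi_v$, or in $\Theta$ if $\xi_v=\emptyset$. The coordinates outside the blocks are uniform. By symmetry, the unconditional law of $\omega$ is uniform. Put
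\[
\bar\phi_\xi=\Eb[\phi_\omega\mid\xi],\qquad
\pi_{v,\theta}=\Pb\big(B_v\text{ and }\omega^v|_W=\theta\ \big|\ \xi\big).
\]
Then $\bar\phi_\xi\in E$ by convexity, and $a_\theta(\bar\phi_\xi(v))\ge\Lambda\pi_{v,\theta}$.

Let $N_v$ be the number of $\theta\in\xi_v$ with $a_\theta(\bar\phi_\xi(v))\ge2l$. Since $2l/\Lambda=\gamma/(32m)$, every other $\theta\in\xi_v$ has $\pi_{v,\theta}<\gamma/(32m)$. On the event $m/2\le|\xi_v|\le2m$, we have $\pi_{v,\theta}\le2/m$ for $\theta\in\xi_v$ and $\pi_{v,\theta}=0$ for $\theta\notin\xi_v$. On this event, then,
\[
\Pb(B_v\mid\xi)=\sum_\theta\pi_{v,\theta}\le\frac{2N_v}m+\frac\gamma{16}.
\]
By Chebyshev's inequality and \eqref{E-large}, the event fails with probability at most $4/m\le\gamma/24$. Taking expectations gives $\gamma/6-\gamma/24\le2\,\Eb N_v/m+\gamma/16$, that is,
\begin{equation}\label{E-many}
\Eb N_v\ge\gamma m/32.
\end{equation}

\emph{Step 4: shattering.} For $z=(v,\theta)\in Z$ and $\phi\in E$, define
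\[
g_{z,1}(\phi)=\begin{cases}2&\text{if }a_\theta(\phi(v))\ge2l,\\1&\text{otherwise,}\end{cases}
\qquad
g_{z,2}(\phi)=\begin{cases}1&\text{if }a_\theta(\phi(v))\le l,\\1-2\alpha&\text{otherwise.}\end{cases}
\]
We apply Lemma~\ref{L-count} with $(p_1,p_2)=(\alpha,1-\alpha)$, $L_1=\{1,2\}$, $L_2=\{1-2\alpha,1\}$ and $M=2$. The elements of $\xi$ receive the label $1$ and the others the label $2$. Since $2\alpha+(1-\alpha)(1-2\alpha)\le1$, we have $R=\{(2,1)\}$. So the right side in Lemma~\ref{L-count} is the number of sets $J\subseteq Z$ which satisfy the hypothesis of Lemma~\ref{L-cube} with $Q=E$ and $l'=2l$.

To bound the left side from below, evaluate the product at $\bar\phi_\xi$. We use $\log2\ge1/2$ and $\log(1-2\alpha)\ge-4\alpha$, together with \eqref{E-few} and \eqref{E-many}. The expected logarithm of the product is at least
\[
|V|\Big(\frac{\gamma m}{64}-\frac{4\alpha2^n}l\Big)=\frac{\gamma m|V|}{128}.
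\]
By Jensen's inequality, there are at least $\exp(\gamma m|V|/128)$ such sets $J$. On the other hand, \eqref{E-binomial} shows that $Z$ has at most $\exp(n^3(n+1)|V|)$ subsets of size at most $n^3|V|$. In view of \eqref{E-large}, one of the sets $J$ satisfies $|J|>n^3|V|\ge\gamma nd/7$.

The cover $\cU$ given by Lemma~\ref{L-cube} does not depend on $F$, $\delta$ or $i$, and we have shown that $\cD(\cU^d|_E)\ge\gamma nd/7$ for all large $i$. Hence $\mdim_\Sigma(\cM(X))\ge\gamma n/7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-dichotomy}]
The implication (1)$\Rightarrow$(3) follows from Lemma~\ref{L-correlation}. The implications (3)$\Rightarrow$(1) and (2)$\Rightarrow$(1) are contained in Theorem~\ref{T-known}.

For (1)$\Rightarrow$(2), take a nondiagonal pair $(x_1,x_2)\in\IE_2^\Sigma(K)$, a continuous affine function $a$, and numbers $l,l'$ with $a(x_2)<l<l'<a(x_1)$. There is a $q>0$ such that, for all $F$ and $\delta$ and infinitely many $i$, the pair $(\{a\ge l'\},\{a\le l\})$ has an $(F,\delta,\sigma_i)$-independence set of size at least $qd_i$. Lemma~\ref{L-cube} gives $\mdim_\Sigma(K)\ge q$.

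Now let $K=\cM(X)$. Proposition~\ref{P-infinite} is (1)$\Rightarrow$(4), and (4)$\Rightarrow$(2) is trivial. Finally, disintegration identifies the equivariant maps from a Bernoulli shift to $\cM(X)$ with the joinings of that shift with invariant measures on $X$. The constant maps correspond to the product joinings. Thus (3)$\Leftrightarrow$(5).
\end{proof}

\section{Failure of the convex hull formula}\label{S-example}

\subsection{Groups containing a free group}

The following action is the analogue, with coefficients in $\Zb/2\Zb$, of the one in \cite[Section 5]{LR}. The map $\pi$ below is a variant of the Ornstein--Weiss map \cite{OW}.

\begin{proof}[Proof of Theorem~\ref{T-example}.(1)]
Let $a,b\in\Gamma$ generate a free group of rank two, and put
\[
X=\{x\in(\Zb/2\Zb)^\Gamma:x(at)=x(t)\text{ for all }t\in\Gamma\}.
\]
For $t\in\Gamma$, $s\in t^{-1}\langle a\rangle t$ and $x\in X$, we have $(sx)(t)=x(t)$. So the pair of sets $\{x:x(t)=0\}$, $\{x:x(t)=1\}$ has no independence set of size two inside the infinite set $t^{-1}\langle a\rangle t$. Hence $\IE_2(X)$ is contained in the diagonal.

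Define a continuous equivariant homomorphism $\pi:X\to(\Zb/2\Zb)^\Gamma$ by $\pi(x)(t)=x(bt)-x(t)$. The graph on $\Gamma$ with edges $\{t,at\}$ and $\{t,bt\}$ is a forest, so the increments of a function along its edges can be prescribed freely. Thus $\pi$ is onto. Send each $w\in(\Zb/2\Zb)^\Gamma$ to the translate of the Haar measure of $\ker\pi$ which is carried by $\pi^{-1}(w)$. This is a continuous equivariant injection of the full shift into $\cM(X)$. Every pair in the full shift is an IE-pair, so $\IE_2(\cM(X))$ contains nondiagonal pairs.
\end{proof}

\subsection{Nonamenable sofic groups}

We need the following theorem of Bowen \cite{Bowen19}: over a countable nonamenable group, any two nontrivial Bernoulli shifts factor onto each other. The idea of taking an inverse limit of systems whose entropies tend to zero is also Bowen's \cite{Bowen16}. To control the topological entropy we make the bonding maps continuous, and we replace each Bernoulli shift by a subshift all of whose points are sparse.

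\begin{proof}[Proof of Theorem~\ref{T-example}.(2)]
For $n\ge0$, let $\nu_n$ be the Bernoulli measure on $Y=\{0,1\}^\Gamma$ under which each coordinate equals $1$ with probability $p_n=2^{-n-1}$. Choose factor maps $\theta_n:(Y,\nu_{n+1})\to(Y,\nu_n)$. The inverse limit is a probability-measure-preserving action with equivariant $Y$-valued random variables $z_n$, of law $\nu_n$, such that $z_n=\theta_n(z_{n+1})$.

\emph{Step 1: truncation.} For $n\ge1$ and $W\in\cF(\Gamma)$, put
\[
Y_{n,W}=\Big\{y\in Y:\sum_{s\in W}y(st)\le2p_n|W|\text{ for all }t\in\Gamma\Big\}.
\]
Let $r_{n,W}(y)$ be obtained from $y$ by writing $0$ on every set $Wt$ for which this inequality fails. The map $r_{n,W}:Y\to Y_{n,W}$ is continuous and equivariant, and it fixes $0$. By Hoeffding's inequality,
\begin{equation}\label{E-truncate}
\Pb\big(r_{n,W}(z_n)(e_\Gamma)\ne z_n(e_\Gamma)\big)\le|W|e^{-2p_n^2|W|},
\end{equation}
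and the right side tends to $0$ as $|W|\to\infty$.

\emph{Step 2: the inverse system.} Put $X_0=Y$ and $r_0={\rm id}$. For $m\ge0$ we choose recursively a continuous equivariant map $\psi_m:Y\to Y$ fixing $0$, and a set $W_{m+1}\in\cF(\Gamma)$. We write
\[
X_{m+1}=Y_{m+1,W_{m+1}},\qquad r_{m+1}=r_{m+1,W_{m+1}},\qquad\pi_m=r_m\circ\psi_m,
\]
and $G_{n,m}=\pi_n\circ\dots\circ\pi_{m-1}\circ r_m:Y\to X_n$ for $n\le m$, so that $G_{m,m}=r_m$. The choices are made to ensure that
\begin{equation}\label{E-Cauchy}
\Pb\big(G_{n,m+1}(z_{m+1})(e_\Gamma)\ne G_{n,m}(z_m)(e_\Gamma)\big)\le2^{-m-3}\quad\text{for all }n\le m.
\end{equation}

To see that this is possible, note that the maps $G_{n,m}$ with $n\le m$ are already defined at stage $m$, and that $G_{n,m+1}=G_{n,m}\circ\psi_m\circ r_{m+1}$. Each of the functions $y\mapsto G_{n,m}(y)(e_\Gamma)$ depends on finitely many coordinates. By invariance, it therefore suffices to make
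\[
\Pb\big(\psi_m(r_{m+1}(z_{m+1}))(e_\Gamma)\ne z_m(e_\Gamma)\big)
\]
small enough. First approximate $\{y:\theta_m(y)(e_\Gamma)=1\}$ in $\nu_{m+1}$-measure by a clopen set not containing $0$, and let $\psi_m$ be the block map that it defines. Then take $|W_{m+1}|$ large and use \eqref{E-truncate}.

Now define
\[
X=\Big\{(x_n)\in\prod_{n\ge0}X_n:x_n=\pi_n(x_{n+1})\text{ for all }n\Big\}.
\]
This is a compact metrizable $\Gamma$-space with the fixed point $0$. Its construction does not involve $\Sigma$.

\emph{Step 3: a nontrivial joining.} By \eqref{E-Cauchy}, invariance and the Borel--Cantelli lemma, the limit $x_n=\lim_{m\to\infty}G_{n,m}(z_m)$ exists almost surely for every $n$. Since $G_{n,m}=\pi_n\circ G_{n+1,m}$ for $m>n$, the sequence $x=(x_n)$ is an equivariant random point of $X$. Summing \eqref{E-Cauchy} for $n=0$ gives
\[
\Pb\big(x_0(e_\Gamma)\ne z_0(e_\Gamma)\big)\le1/4.
\]
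If $x$ and $z_0$ were independent, this probability would be $1/2$. So the law of $x$ is not disjoint from $\nu_0$, and Theorem~\ref{T-dichotomy} gives $\mdim_\Sigma(\cM(X))=+\infty$ for every $\Sigma$.

\emph{Step 4: zero entropy.} The fixed point gives $h_\Sigma(X)\ge0$. Suppose that $h_\Sigma(X)>0$, and take a nondiagonal $\Sigma$-IE-pair. Its two points differ at some level $n$ and some coordinate $t$. Hence there is a $q>0$ such that, for all $F$ and $\delta$ and infinitely many $i$, the words
\[
u_\phi=\big(\phi(v)_n(t)\big)_{v\in[d_i]},\qquad\phi\in\Map(F,\delta,\sigma_i),
\]
take at least $2^{qd_i}$ different values.

Let $H(p)=-p\log p-(1-p)\log(1-p)$. Choose $m>n$ and $\eta>0$ such that $2p_m+\eta\le1/2$ and $H(2p_m+\eta)+H(\eta)<q\log2$. For $x\in X$, the value $x_n(t)$ is a function of the restriction of $x_m$ to a fixed finite set $B$. Take $F=B\cup W_m$, and put $y_\phi(v)=\phi(v)_m(e_\Gamma)$. If $\delta$ is small enough, then for every $\phi\in\Map(F,\delta,\sigma_i)$, all but at most $\eta d_i$ points $v$ satisfy
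\[
y_\phi(\sigma_sv)=\phi(v)_m(s)\quad\text{for all }s\in F.
\]

This has two consequences. First, summing over $v\in[d_i]$ and $s\in W_m$ and using the definition of $X_m$, we find that $y_\phi$ has at most $(2p_m+\eta)d_i$ entries equal to $1$. Second, $u_\phi$ differs in at most $\eta d_i$ places from a word determined by $y_\phi$. So the number of words $u_\phi$ is at most
\[
\exp\big((H(2p_m+\eta)+H(\eta))d_i\big)<2^{qd_i}.
\]
This contradiction shows that $h_\Sigma(X)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C-amenable}]
The implication (1)$\Rightarrow$(2) follows from \eqref{E-LL} and Theorem~\ref{T-known}.(2). Assume (2), and let $h_\Sigma(X)=0$. By Theorem~\ref{T-known}.(1), the set $\IE_2^\Sigma(X)$ lies in the diagonal, and hence so does its closed convex hull. Thus $h_\Sigma(\cM(X))\le0$. Equality holds because $X\subseteq\cM(X)$, which proves (3). Finally, (3)$\Rightarrow$(1) follows from Theorems~\ref{T-example}.(2) and \ref{T-known}.(3).
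\end{proof}

\end{document}
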